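\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\title[Liv\v{s}ic's Theorem and H\"older Structures]
{On Liv\v{s}ic's Theorem for Bundles and H\"older Structures for Anosov Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Liv\v{s}ic theorem of Goetze and Spatzier for
bundles over Anosov actions. From it we recover their H\"older geometric
structure for multiplicity free Anosov actions of semisimple Lie groups, using
neither topological superrigidity nor an analysis of root strings.
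\end{abstract}

\maketitle

\section{Introduction}

Liv\v{s}ic showed that a measurable solution of a real H\"older cohomological
equation over a volume preserving Anosov system agrees almost everywhere with a
H\"older one \cite{L}. Goetze and Spatzier \cite{GS} extended this to invariant
sections of bundles over Anosov actions of Lie groups, when the structure group
is a semidirect product of a compact and an abelian group. They used the
extension to construct H\"older metrics for actions of higher rank semisimple
groups, the first step in their classification of Cartan actions \cite{GS2}.
Their paper names two main results, the Liv\v{s}ic theorem
\cite[Theorem 2.1]{GS} and the geometric theorem \cite[Theorem 3.6]{GS}. We give
short proofs of both, as Theorems \ref{livsic} and \ref{structure} below.

The proof of the Liv\v{s}ic theorem in \cite{GS} compares two long products in
the structure group, and its main computation expands an iterated conjugation
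in the semidirect product. The ergodic theorem then supplies return times to a
Lusin set, and nearby points are joined by five-step paths through a
recursively defined set. Spatzier and Visscher adapt this argument to other
measures when the structure group is compact \cite{SV}. For cocycles over
hyperbolic systems, other noncompact groups are treated by Nicol and Pollicott
\cite{NP} and by Pollicott and Walkden \cite{PW}, and Butler \cite{B} treats all
linear cocycles by a considerably deeper argument.

We never compare products, and we construct no holonomies. The action is
isometric on the fibers, so in one step the distance between two values of the
section changes by at most the displacement of a single point under a single
small group element. Adding these displacements gives the whole estimate. The
Borel--Cantelli lemma replaces the ergodic theorem, and a path of three steps
suffices. The general plan of combining Lusin's theorem with contraction and
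absolute continuity remains that of Liv\v{s}ic. The relevance of the growth of
the adjoint representation is clear from \cite{L,GS,PW}, and Kalinin and
Sadovskaya use the isometric action on the fiber in their work on invariant
conformal structures \cite{KS}.

For the geometric theorem, Goetze and Spatzier first show by a long argument
with weights and roots that the H\"older algebraic hull is reductive. They then
apply Zimmer's topological superrigidity theorem, for which see also \cite{FL}.
We bypass both steps. The required section is read off from the vector fields
that generate the action, using Borel density as Zimmer did in \cite{Z2}. In the
multiplicity free case the unipotent radical is then removed by a geometric
series. This is the classical invariant section argument \cite{HPS}, which Lee
and Maldonado also use to regularize invariant connections
\cite[Proposition 4.2]{LM}. We do not reprove the intermediate assertion
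\cite[Theorem 3.1]{GS} that the hull is reductive without any hypothesis on
multiplicities. For stronger conclusions about totally partially hyperbolic
actions and about lattice actions, see \cite{DSVX} and \cite{LM}.

\section{Liv\v{s}ic's Theorem for Bundles}

We first fix notation and state the theorem. The letter $C$ denotes constants
which may change from line to line.

\subsection{Preliminaries}

Let $M$ be a compact connected manifold. Let $G$ be a Lie group, possibly
discrete, with a locally free $C^{1+\theta}$ action on $M$ that preserves a
volume $\mu$. An element $a\in G$ is \emph{normally hyperbolic} if the tangent
bundle to the orbits has a continuous $a$-invariant complement which is the sum
of a uniformly contracted and a uniformly expanded subbundle. The action is
\emph{Anosov} if there is such an element.

Fix one, and let $\g^0\subset\g$ be the sum of the generalized eigenspaces of
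$\Ad a$ for eigenvalues of modulus one. Then $a$ is partially hyperbolic, with
center direction $\g^0\cdot x$ at $x$. We use two standard properties of its
stable and unstable foliations $W^s$ and $W^u$ \cite{BP,HPS,PS}.

\begin{enumerate}
\item[(A)] The local leaves are $C^1$ discs which vary continuously in the
$C^1$ topology, and $T_xM=T_xW^s\oplus\g^0\cdot x\oplus T_xW^u$. There is
$\lambda<1$ such that $d(a^nx,a^ny)\le C\lambda^nd(x,y)$ for $n\ge0$ and $x,y$ in
a common local stable leaf. The same holds for $a^{-1}$ and $W^u$.
\item[(B)] The foliations are absolutely continuous. That is, a $\mu$-null set
meets the local leaf of almost every point in a set of leaf measure zero, and
the local leaves through a null subset of a $C^1$ transversal fill a $\mu$-null
set.
\end{enumerate}

Let $P\to M$ be a principal $H$-bundle, which need only be H\"older. Cover $M$
by finitely many open sets $O_i$, with sections $\sigma_i$ of $P$ defined near
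$\overline{O_i}$ whose transition functions are H\"older. A continuous lift of
the action to bundle automorphisms of $P$ is described by
\[ g\,\sigma_i(x)=\sigma_j(gx)\,\alpha_{ji}(g,x). \]
We say that $G$ acts by \emph{H\"older bundle automorphisms} if each
$\alpha_{ji}(g,\cdot)$ is H\"older. After decreasing $\theta$, we then have for
all small $Y\in\g$ and all $x\in O_i$
\begin{equation}\label{orbit}
\alpha_{ii}(\exp Y,x)=\exp X\quad\text{with}\quad |X|\le C|Y|^\theta .
\end{equation}
This is immediate if the action on $P$ is jointly H\"older. We check in Section
\ref{orbits} that it is automatic.

For a left $H$-space $V$, a section $\phi$ of the associated bundle
$E_V=(P\times V)/H$ has the local form $\phi(x)=[\sigma_i(x),\phi_i(x)]$. A
measurable section is \emph{invariant} if, for every $g$ and almost every $x$,
\begin{equation}\label{inv}
\phi_j(gx)=\alpha_{ji}(g,x)\,\phi_i(x).
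\end{equation}

\begin{thm}\label{livsic}
Let the Lie group $H=\mathcal K\ltimes\mathcal A$ be the semidirect product of a
compact group and an abelian group. Let $G$ act by H\"older bundle automorphisms
on a principal $H$-bundle $P\to M$, covering an Anosov action. If $V$ is a
transitive $H$-space with an invariant Riemannian metric, then every invariant
measurable section of $E_V$ agrees almost everywhere with an invariant H\"older
section.
\end{thm}

\begin{remark}
The invariant volume is not mentioned in the statement of
\cite[Theorem 2.1]{GS}, but it is the measure used throughout the proof there.
We do not assume that $a$ is ergodic.
\end{remark}

\begin{remark}
The form of $H$ enters only through \eqref{growth} below. Thus the proof applies
to any Lie group $H$ for which $\Ad H$ is bounded. It also applies whenever the
cocycle along the orbits of $a^{\pm1}$ satisfies \eqref{growth} with $1+n$
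replaced by $\kappa^n$, where $\kappa\lambda^\theta<1$.
\end{remark}

\subsection{Proof of Theorem \ref{livsic}}

Write $d$ also for the distance in $V$, taken to be infinite between different
components. Fix an $\Ad\mathcal K$-invariant Euclidean norm on $\mathfrak h$, and
define a continuous function on $V$ by
\[ N(v)=\max\{\,\|X\cdot v\| : X\in\mathfrak h,\ |X|\le1\,\}. \]
Since $H$ acts by isometries, the curve $t\mapsto\exp(tX)v$ has constant speed.
Hence
\begin{equation}\label{disp}
d(\exp(X)v,v)\le N(v)\,|X|.
\end{equation}
Moreover, if $h$ is a product of $n$ elements of a fixed compact set, then
\begin{equation}\label{growth}
N(hv)\le\|\Ad h^{-1}\|\,N(v)\le C(1+n)N(v).
\end{equation}
Indeed, $\mathcal A$ acts trivially on its own Lie algebra and on the quotient of
$\mathfrak h$ by it. So $\Ad H$ consists of $2\times2$ block triangular matrices
with orthogonal diagonal blocks, and the norm of the remaining block is
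subadditive under multiplication.

Let $\phi$ be an invariant measurable section. By Lusin's theorem there are
compact sets $\Lambda_k$ with $\mu(M\setminus\Lambda_k)\le2^{-k}$ such that each
$\phi_i$ is continuous on $\Lambda_k\cap\overline{O_i}$. Choose $n_k\to\infty$ so
that
\[ d(\phi_i(x),\phi_i(y))\le 1/k\quad\text{whenever }x,y\in\Lambda_k\cap O_i
\text{ and }d(x,y)\le\lambda^{n_k}. \]
Let $\Omega$ be the set of $x$ such that \eqref{inv} holds for $a^{\pm1}$ along
the whole $a$-orbit of $x$, and both $a^{n_k}x$ and $a^{-n_k}x$ lie in
$\Lambda_k$ for all large $k$. Since $a$ preserves $\mu$, the Borel--Cantelli
lemma shows that $\Omega$ is conull.

\begin{lem}\label{leaf}
If the local leaves are small enough, and $x,y\in\Omega\cap O_i$ lie in a common
local stable or unstable leaf, then
\[ d(\phi_i(x),\phi_i(y))\le C\,N(\phi_i(x))\,d(x,y)^\theta . \]
\end{lem}

\begin{proof}
We treat the stable case; for the other, replace $a$ by $a^{-1}$. For small
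leaves, $d(a^nx,a^ny)\le\lambda^n$, and some $O_{i_n}$ contains both $a^nx$ and
$a^ny$. Take $i_0=i$, and put $v_n=\phi_{i_n}(a^nx)$ and $w_n=\phi_{i_n}(a^ny)$.
Then $v_{n+1}=h_nv_n$ and $w_{n+1}=h_n'w_n$, where $h_n$ and $h_n'$ are the values
of $\alpha_{i_{n+1}i_n}(a,\cdot)$ at $a^nx$ and $a^ny$. These lie in a fixed
compact set, and by (A)
\[ h_n^{-1}h_n'=\exp X_n\quad\text{with}\quad
|X_n|\le C\lambda^{n\theta}d(x,y)^\theta. \]
Using invariance of the metric, then \eqref{disp} and \eqref{growth}, we get
\begin{align*}
d(v_n,w_n)=d(h_n'v_n,w_{n+1})
&\le d(h_n'v_n,h_nv_n)+d(v_{n+1},w_{n+1})\\
&\le C(1+n)\lambda^{n\theta}N(v_0)\,d(x,y)^\theta+d(v_{n+1},w_{n+1}).
\end{align*}
Sum over $0\le n<n_k$. For large $k$ we have $d(v_{n_k},w_{n_k})\le1/k$, and
$\sum(1+n)\lambda^{n\theta}$ converges.
\end{proof}

It remains to join nearby points. For $y\in M$, the points $\exp(Y)z$ with
$Y\in\g^0$ small and $z\in W^u_{\mathrm{loc}}(y)$ form a $C^1$ disc $T_y$. By (A)
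these discs are uniformly transverse to $W^s$. So there is $r>0$ such that, if
$\delta=d(x,y)<r$, the local stable leaf of $x$ meets $T_y$ in a point
$z'=\exp(Y)z$ with
\[ d(y,z)+|Y|+d(z',x)\le C\delta . \]
We take $r$ so small that all the points considered near a given $y$ lie in one
chart $O_i$.

Call $(Y,z)$ \emph{good} if $z$ and $\exp(Y)z$ lie in $\Omega$ and \eqref{inv}
holds at $(\exp Y,z)$. By Fubini's theorem, for almost every $z$ almost every
$Y\in\g^0$ gives a good pair. By the first part of (B), there is therefore a
conull set $\Omega'\subset\Omega$ such that for $y\in\Omega'$ almost every point
of $T_y$ comes from a good pair. Fix $y\in\Omega'$. By the second part of (B),
almost every $x\in B(y,r)$ lies in $\Omega$ and determines a good pair. For such
$x$, each of the three steps $p\to q$ of the path
\[ y\to z\to z'\to x \]
satisfies $d(\phi_i(p),\phi_i(q))\le CN(\phi_i(p))\delta^\theta$. For the outer
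steps this is Lemma \ref{leaf}. For the middle one it follows from \eqref{orbit}
and \eqref{disp}. As $V$ is homogeneous it is complete, so $N$ is bounded within
any finite distance of a compact set $Q\subset V$. Taking the steps in turn, we
find that if $\phi_i(y)\in Q$, then
\begin{equation}\label{holder}
d(\phi_i(y),\phi_i(x))\le C_Q\,d(x,y)^\theta
\quad\text{for almost every }x\in B(y,r).
\end{equation}

Finitely many balls $B(y,r)$ with $y\in\Omega'$ cover $M$. Hence \eqref{holder}
shows that all the $\phi_i$ take values almost everywhere in a single compact
set $Q$. After removing a null set from $\Omega'$, the constant in
\eqref{holder} is independent of $y$. Given distinct $y,y'\in\Omega'$ with
$d(y,y')<r/2$, choose $x\in B(y,d(y,y'))$ for which \eqref{holder} holds for both
$y$ and $y'$. Then $d(\phi_i(y),\phi_i(y'))\le Cd(y,y')^\theta$. So $\phi$
extends from the dense set $\Omega'$ to a H\"older section, which is invariant by
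continuity. \qed

\subsection{Regularity along orbits}\label{orbits}

We verify \eqref{orbit} when the action on $P$ is only assumed continuous, with
each element H\"older. Enlarge the $O_i$ slightly. The elements $g$ for which all
$\alpha_{ji}(g,\cdot)$ are H\"older with exponent $1/m$ and constant $m$ form a
closed set, and these sets exhaust $G$. By Baire's theorem one of them has
interior. Translating it by the cocycle identity, we obtain one exponent
$\theta<1$ and one constant for all $g$ near the identity.

For a unit vector $Y$, put $h(t)=\alpha_{ii}(\exp tY,x)$ for $0<t\le t_0$, where
$t_0$ is small and independent of $x$ and $Y$. We have
$h(2t)=\alpha_{ii}(\exp tY,\exp(tY)x)\,h(t)$, and the first factor is within
$Ct^\theta$ of $h(t)$. Hence $|\log h(2t)-2\log h(t)|\le Ct^\theta$, so that
$u(t)=t^{-\theta}|\log h(t)|$ satisfies
\[ u(t)\le2^{\theta-1}u(2t)+C. \]
Since $u$ is uniformly bounded on $[t_0/2,t_0]$, it is uniformly bounded on
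$(0,t_0]$. This is \eqref{orbit}.

\section{H\"older Structures for Actions of Semisimple Groups}

We now combine Theorem \ref{livsic} with measurable superrigidity. The results
are stated first and proved in the two subsections that follow.

\subsection{Statement of Results}

Let $G$ be a connected semisimple Lie group whose simple factors all have real
rank at least two. Suppose that $G$ has a volume preserving Anosov action on a
closed connected $n$-manifold $M$. The action is ergodic by Hopf's argument,
which is the case $V=\R$, $N=0$ of the proof above.

As in \cite[Theorem 3.6]{GS}, let $H\subset GL(n,\R)$ be the \emph{H\"older
algebraic hull} of the derivative action, and let $P\to M$ be the corresponding
invariant H\"older reduction of the frame bundle. Thus $H$ is a real algebraic
group, and it is \emph{minimal}: $P$ has no invariant H\"older reduction to a
proper algebraic subgroup, even over an invariant open dense set. A real
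representation is \emph{multiplicity free} if its irreducible summands are
pairwise nonisomorphic.

\begin{thm}\label{structure}
After replacing $G$ by a finite cover, there exist
\begin{enumerate}
\item a normal algebraic subgroup $K\subset H$, containing the unipotent radical
$U$, such that $H/K$ is locally isomorphic to $G$,
\item a H\"older section $s:M\to P/K$, and
\item a homomorphism $\pi$ from $G$ to a Levi subgroup $L$ of $H$, whose image
commutes with $L\cap K$,
\end{enumerate}
such that $s(gx)=g\,s(x)\,\pi(g)^{-1}$ for all $g\in G$ and $x\in M$. If $\pi$ is
multiplicity free, then $K$ is compact.
\end{thm}

\begin{remark}
In \cite{GS}, $\pi$ is obtained by lifting a homomorphism $G\to H/K$ to a normal
subgroup of $H$ almost complementary to $K$. We carry out the same lifting inside
$L$, so that we need not know beforehand that $H$ is reductive. Our proof of
compactness applies to any triple $(K,s,\pi)$ as above, and does not use the
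local isomorphism in (1). In particular it applies to the triple of \cite{GS}.
\end{remark}

\begin{cor}
Suppose that $\pi$ is multiplicity free, and let $A\subset G$ be a maximal split
Cartan subgroup. There are a H\"older Riemannian metric on $M$ and a H\"older
splitting $TM=\bigoplus E_\chi$, indexed by the weights of $\pi$, such that
$\|Db\,v\|=e^{\chi(\log b)}\|v\|$ for all $b\in A$ and $v\in E_\chi$.
\end{cor}

\begin{proof}
The compact group $K$ meets $U$ trivially and contains it, so $K\subset L$
commutes with $\pi(G)$. Thus $K$ preserves the weight spaces and an inner
product on $\R^n$. Transport these to $T_xM$ by any frame in $s(x)$. In such
frames $Db$ is represented by $\pi(b)$.
\end{proof}

We use three published facts about algebraic groups and one rigidity theorem.

\begin{enumerate}
\item[(a)] Orbits of real algebraic actions are locally closed. Consequently,
an invariant $H$-equivariant measurable map from $P$ to a real $H$-variety takes
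almost all its values in one orbit \cite[Sections 2.1 and 3.1]{Z1}.
\item[(b)] (Borel density.) If $J\subset\Aut\g$ is algebraic and
$J\backslash\Aut\g$ carries a nonzero finite $\Ad G$-invariant measure, then $J$
contains the identity component $\Ad G$ of $\Aut\g$ \cite{F},
\cite[Section 3.2]{Z1}.
\item[(c)] There is a Levi decomposition $H=L\ltimes U$, and every reductive
algebraic subgroup of $H$ is conjugate into $L$ \cite{M}.
\item[(d)] (Zimmer's measurable superrigidity, in the form
\cite[Theorem 1.4]{FM}.) The bundle $P$ has an invariant measurable reduction to
a subgroup $H_0=\pi_0(\widetilde G)K_0$. Here $\pi_0:\widetilde G\to H$ is a
homomorphism of the universal cover, and $K_0$ is a compact group centralizing
its image.
\end{enumerate}

The integrability hypothesis in (d) holds because $M$ is compact. Note that
$H_0$ has no nontrivial continuous homomorphism to $\R$, and that by (c) it is
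conjugate into $L$.

\subsection{Construction of $K$, $s$ and $\pi$}

Let $\iota_x:\g\to T_xM$ be the injection $Y\mapsto Y\cdot x$. For a frame
$f:\R^n\to T_xM$ in $P$, put $\Phi(f)=f^{-1}\iota_x$. Since
$Dg\circ\iota_x=\iota_{gx}\circ\Ad g$, we have
\[ \Phi(fh)=h^{-1}\Phi(f),\qquad \Phi(gf)=\Phi(f)\Ad g^{-1}. \]
Assign to $f$ the subspace $\Phi(f)\g\subset\R^n$, together with the bracket it
inherits from $\g$. This is an invariant equivariant H\"older map from $P$ to an
$H$-variety. By (a) it takes values almost everywhere in one orbit, and hence
everywhere in the closure of that orbit. The orbit is open in its closure, so
over an open dense set we get a reduction of $P$ to a stabilizer. By minimality
the orbit is a point, and the map is constant.

Identify this fixed Lie algebra with $\g$ by means of $\Phi(f_0)$, for some frame
$f_0$. Then $\Phi$ maps $P$ to $\Aut\g$, and restriction defines an algebraic
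homomorphism $\tau:H\to\Aut\g$. The induced map
$M\to\tau(H)\backslash\Aut\g$ is continuous and equivariant, and it carries $\mu$
to an invariant measure. As $\tau(H)$ has finite index in its Zariski closure,
(b) gives $\tau(H)\supset\Ad G$. The target is therefore finite, and since $M$ is
connected, $\Phi$ maps each fiber of $P$ onto $\tau(H)$. Set
\[ K=\ker\tau,\qquad s(x)=\{f\in P_x:\Phi(f)=1\}. \]
Then $s$ is a H\"older section of $P/K$, and $s(gx)=g\,s(x)h^{-1}$ whenever
$\tau(h)=\Ad g$.

The Lie algebra of $H/K$ is the semisimple algebra $\g$, so $U\subset K$. Put
$K_1=L\cap K$. In the reductive Lie algebra of $L$, the ideal $\mathfrak k_1$ has
semisimple quotient, and thus has a unique complementary ideal $\mathfrak l_1$.
The group $K_1$ preserves $\mathfrak l_1$ and acts trivially modulo
$\mathfrak k_1$, so it centralizes $\mathfrak l_1$. The inverse of the
isomorphism $d\tau:\mathfrak l_1\to\ad\g\cong\g$ integrates, on a finite cover of
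$G$, to a homomorphism $\pi:G\to L$ with $\tau\circ\pi=\Ad$. This proves the first
assertion of Theorem \ref{structure}.

\subsection{Compactness of $K$}

Assume that $\pi$ is multiplicity free, with irreducible summands
$R_1,\dots,R_m\subset\R^n$. By Schur's lemma the commutant of $\pi$ is a product
$\prod D_i$ of real division algebras, and it contains $K_1$. The section $s$
gives an invariant reduction of $P$ to the Zariski closure of $\pi(G)K$. By
minimality this closure is $H$. Hence $\pi(G)K_1$ is Zariski dense in $L$, and
$L$ preserves each $R_i$. Since $K=K_1\ltimes U$, the next two lemmas complete the
proof of Theorem \ref{structure}.

\begin{lem}
The group $K_1$ is compact.
\end{lem}

\begin{proof}
Let $\delta_i:H\to\R$ be the projection to $L$ followed by
$l\mapsto\log|\det(l|_{R_i})|$. Its kernel is algebraic, and it is either trivial
or onto. Suppose that it is onto. As $H_0\subset\ker\delta_i$, the principal
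$\R$-bundle $P/\ker\delta_i$ has an invariant measurable section. By Theorem
\ref{livsic} it has an invariant H\"older section, contrary to minimality. So
every $\delta_i$ is trivial, and $K_1$ is a closed subgroup of the product of the
unit spheres of the $D_i$.
\end{proof}

\begin{lem}
The group $U$ is trivial.
\end{lem}

\begin{proof}
Otherwise $W=U/[U,U]$ is a nonzero vector space and $L[U,U]$ is a proper
algebraic subgroup of $H$. The quotient $P/L[U,U]$ is an affine bundle, modeled
on the vector bundle $\mathcal W=(P\times W)/H$, where $H$ acts on $W$ by
conjugation. Since $H_0$ is conjugate into $L$, this affine bundle has an
invariant measurable section $\phi$. We show that $\phi$ is H\"older, contrary to
minimality. Using a partition of unity, write $\phi=\phi_0+\psi$, where $\phi_0$
is H\"older and $\psi$ is a measurable section of $\mathcal W$. For every
$g\in G$, the section $\psi-g\psi=g\phi_0-\phi_0$ is H\"older.

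Let $\rho$ be the representation of $G$ on $W$ induced by $\pi$. The frames in
$s(x)$ identify $\mathcal W_x$ with $W$ up to the action of $K_1$, and in these
frames $g$ acts as $\rho(g)$. So a $K_1$-invariant norm on $W$ gives a norm on
$\mathcal W$. Likewise, each endomorphism of $W$ commuting with $K_1$ gives a
H\"older endomorphism of $\mathcal W$, which we denote by the same letter.

Let $Y\in\g$ be split, that is, let $\ad Y$ be diagonalizable over $\R$. Let $p$
be the projection to the eigenspace of $d\rho(Y)$ for an eigenvalue $t<0$. Then
$b=\exp Y$ commutes with $p$ and multiplies norms on its image by $e^t$. With
$\eta=p(\psi-b\psi)$ we have
\[ p\psi=\sum_{k<j}b^k\eta+b^jp\psi . \]
The last term tends to zero in measure as $j\to\infty$, since $b$ preserves
$\mu$. The section $b^k\eta$ has supremum norm $O(e^{kt})$, and H\"older norm
$O(B^k)$ for some $B$. By interpolation, the series converges in a H\"older norm
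of smaller exponent. Thus $p\psi$ is H\"older. Replacing $Y$ by $-Y$ gives the
same for $t>0$. Hence $d\rho(Y)\psi$ is H\"older.

As $G$ has no compact factors, $\g$ has a basis $Y_1,\dots,Y_q$ of split elements.
No nonzero vector of $W$ is annihilated by all the $d\rho(Y_j)$. Indeed, by
complete reducibility such a vector would lift to a nonzero element of the Lie
algebra of $U$ commuting with $\pi(G)$, whereas $\prod D_i$ has no nonzero
nilpotent elements. Therefore $(d\rho(Y_1),\dots,d\rho(Y_q))$ is an injective
H\"older bundle map $\mathcal W\to\mathcal W^q$. It sends $\psi$ to a H\"older
section, so $\psi$ is H\"older.
\end{proof}

\end{document}
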